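\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newcommand\AAA{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\Qbar{{\overline{\QQ}}}
\newcommand\va{\mathbf{a}}
\newcommand\vb{\mathbf{b}}
\newcommand\vc{\mathbf{c}}
\newcommand\vl{\mathbf{l}}
\newcommand\vm{\mathbf{m}}
\newcommand\uu{\mathbf{u}}
\newcommand\vv{\mathbf{v}}
\newcommand\ww{\mathbf{w}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\OO{\mathcal{O}}
\newcommand\Prim{\mathcal{P}}
\newcommand\tX{{\widetilde{X}}}
\newcommand\tH{{\widetilde{H}}}

\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Hilb{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
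\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary count on the chordal cubic fourfold]
{An elementary proof of Manin's conjecture\\for the chordal cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Derenthal's theorem that the chordal cubic
  fourfold satisfies the Manin--Peyre conjecture outside a thin set,
  and we reduce the error term from $O(B(\log B)^{1/2})$ to $O(B)$.
  The rational points are singular ternary quadratic forms, which we
  sort by their kernel, following Eskin and Katznelson. Elementary
  lattice point estimates then replace Schmidt's theorem on quadratic
  points, and one identity gives all local densities.
\end{abstract}

\subjclass[2020]{11D45 (11D25, 11H06, 14G05)}

\maketitle

\tableofcontents

\section{Introduction}

The conjecture of Manin \cite{FMT}, with the leading constant proposed
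by Peyre \cite{Pey95,Pey03}, describes how many rational points of
bounded height an almost Fano variety should have. For cubic
fourfolds, it is known in a few singular cases. These include toric
examples \cite{BT}, the fourfold of Blomer, Br\"udern and Salberger
\cite{BBS}, and, with smooth weights, that of Browning, Munshi and
Wang \cite{BMW}. Derenthal \cite{Der} added an example for which a
Zariski dense thin set has to be removed, as foreseen in
\cite{Pey03,LST}. The purpose of this note is to prove his result by
elementary means.

The example is the \emph{chordal cubic fourfold}
$X \subset \PP^5_\QQ$, given by the vanishing of
\begin{equation*}
  P = x_0x_{12}^2+x_1x_{02}^2+x_2x_{01}^2-x_{01}x_{02}x_{12}-4x_0x_1x_2.
\end{equation*}
We view the six coordinates as the coefficients of a quadratic form
$q$ with Hessian matrix $M_q$:
\begin{equation*}
  q = \sum_{i} x_it_i^2+\sum_{i<j}x_{ij}t_it_j, \qquad
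  M_q =
  \begin{pmatrix}
    2x_0 & x_{01} & x_{02} \\
    x_{01} & 2x_1 & x_{12} \\
    x_{02} & x_{12} & 2x_2
  \end{pmatrix}.
\end{equation*}
As $\det M_q=-2P$, the points of $X$ are the nonzero singular forms up
to scaling. Let $\|q\|$ be the largest absolute value of a coefficient
of $q$. The anticanonical height of a rational point, represented by a
primitive integral form $q$, is $H(q)=\|q\|^3$. For
$V \subset X(\QQ)$, put
\begin{equation*}
  N(V,H,B)=\#\{q \in V : H(q) \le B\}.
\end{equation*}
The three discriminants $\Delta_{ij}=x_{ij}^2-4x_ix_j$ divide $X(\QQ)$
into the sets
\begin{align*}
  X_0&=\{q : \text{every $\Delta_{ij}(q)$ is a square in $\QQ$}\},\\
  X_+&=\{q : \text{every $\Delta_{ij}(q)$ is nonnegative}\}\setminus X_0,\\
  X_-&=\{q : \text{every $\Delta_{ij}(q)$ is nonpositive}\}\setminus X_0.
\end{align*}

\begin{theorem}\label{thm:main}
  For each $\epsilon \in \{0,+,-\}$, there is a constant
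  $c_\epsilon>0$ such that
  \begin{equation*}
    N(X_\epsilon,H,B) = c_\epsilon B\log B+O(B) \qquad (B \ge 2).
  \end{equation*}
\end{theorem}

The constants are given in Proposition~\ref{prop:asymptotic}. The
conjecture itself is a statement about a resolution of $X$.

\begin{theorem}\label{thm:peyre}
  Let $h : \tX \to X$ be the blow-up of $X$ along its singular locus.
  The variety $\tX$ is almost Fano, $\tH=H\circ h$ is an anticanonical
  height on it, and $\tX_0=h^{-1}(X_0) \subset \tX(\QQ)$ is the thin
  exceptional set of Lehmann, Sengupta and Tanimoto. Moreover,
  \begin{equation*}
    N(\tX(\QQ)\setminus\tX_0,\tH,B) = (c_++c_-)B \log B+O(B),
  \end{equation*}
  and $c_++c_-$ is Peyre's constant. Thus \cite[Conjecture~5.2]{LST}
  holds for $\tX$ and $\tH$.
\end{theorem}

These are Theorems~1.1 and~1.2 of \cite{Der}, except that the error
terms obtained there for $X_+$, $X_-$ and $\tX(\QQ)\setminus\tX_0$ are
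$O(B(\log B)^{1/2})$.

In Section~\ref{sec:geometry}, we send a singular form to its kernel
and so exhibit $\tX$ as a $\PP^2$-bundle over $\PP^2$. In
Section~\ref{sec:points}, we write the integral forms with kernel
$\vv$ as $u_0\va^2+u_1\va\vb+u_2\vb^2$, where $\va,\vb$ is a reduced
basis of the integral linear forms vanishing at $\vv$.

Section~\ref{sec:asymptotic} contains the proof of
Theorem~\ref{thm:main}. The height condition confines $(u_0,u_1,u_2)$
to a box whose shortest side belongs to $u_2$. If that side is too
short for a lattice point count, then $u_2=0$, so the form is
divisible by $\va$ and lies in $X_0$. On all other fibers, the
simplest comparison of lattice points with volume is good enough. In
Section~\ref{sec:expectation}, we compute the Tamagawa number along
the same fibers and deduce Theorem~\ref{thm:peyre}.

The proof in \cite{Der} rests on a theorem of Schmidt
\cite[Theorem~4a]{Sch}, who sorts the forms by their splitting
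field. This requires a count of points over a quadratic field that is
uniform in the field, followed by a sum over all quadratic fields of
expressions involving class numbers, regulators and zeta values. The
work of Le Rudulier \cite{LR} on $\Hilb^2(\PP^2)$ also relies on
\cite{Sch}; see \cite{BDLPR} for other surfaces. The constant is then
identified in \cite{Der} by splitting each local integral according to
square classes, with additional cases at $p=2$, and by transforming
the real integrals into Schmidt's volumes. None of these steps is
needed here, and we use no result of \cite{Der} or \cite{Sch}. Our
proof of Theorem~\ref{thm:main} needs only Gauss's lemma, M\"obius
inversion and the reduction of plane lattices. For
Theorem~\ref{thm:peyre}, we use standard algebraic geometry and, like
\cite{Der}, we quote from \cite{LT,LST} which set the conjecture
prescribes to remove.

The fibration is not new. Counting singular symmetric matrices by
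fixing the row space and taking products of a reduced basis is the
method of Eskin and Katznelson \cite{EK}. Kass and Thorne \cite{KT}
count points on $\Hilb^2(\PP^2)$ along the same fibers; their
asymptotic formulas concern heights for which each fiber contributes a
positive proportion, which excludes the anticanonical one. Anderson,
Chow, Dietmann, Hokken and Koymans \cite[\S 5]{ACDHK} use the same
parameterization and box, including the observation that $u_2\ne 0$
for irreducible forms, to prove an upper bound for certain quartic
polynomials, while their main term comes from Schmidt's work. Peyre's
constant of another $\PP^2$-bundle over $\PP^2$, with the same
numerical factors, is computed in \cite[\S 2]{BMW}. What we add is
that the fibration separates $X_0$ from $X_\pm$ within an error of
$O(B)$ and yields the constants directly in Peyre's form.

\section{Geometry}\label{sec:geometry}

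We identify a vector $\va=(a_0,a_1,a_2)$ with the linear form
$a_0t_0+a_1t_1+a_2t_2$. Thus $\va\vb$ is a quadratic form, whereas
$\va\cdot\vb$ and $\va\times\vb$ are the scalar and vector
products. For $\uu=(u_0,u_1,u_2)$, let
\begin{equation*}
  q_{\va,\vb}(\uu)=u_0\va^2+u_1\va\vb+u_2\vb^2, \qquad
  D(\uu)=u_1^2-4u_0u_2.
\end{equation*}

\begin{lemma}\label{lem:kernel}
  Let $K$ be a field of characteristic $0$, and let $\va,\vb \in K^3$
  with $\vv=\va\times\vb\ne 0$. The forms $q$ over $K$ with $M_q\vv=0$
  are precisely the forms $q=q_{\va,\vb}(\uu)$ with $\uu\in K^3$. If
  $q \ne 0$, its linear factors vanish at $\vv$. The adjugate of $M_q$
  is
  \begin{equation}\label{eq:adjugate}
    \adj M_q=-D(\uu)\,(v_kv_l)_{0\le k,l\le 2}.
  \end{equation}
  In particular, $\Delta_{ij}(q)=D(\uu)v_k^2$ for
  $\{i,j,k\}=\{0,1,2\}$.
\end{lemma}

\begin{proof}
  Choose $\vc$ with $\vc\cdot\vv=1$, and write $q$ as a polynomial in
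  $\va,\vb,\vc$. The equation $M_q\vv=0$ says that the derivative of
  $q$ in the direction $\vv$ vanishes, that is, that $q$ does not
  involve $\vc$. Then neither do its factors. Finally,
  $M_q=A\left(\begin{smallmatrix}2u_0&u_1\\u_1&2u_2\end{smallmatrix}\right)A^t$,
  where $A$ has columns $\va,\vb$. Taking $2\times2$-minors gives
  \eqref{eq:adjugate}.
\end{proof}

\begin{prop}\label{prop:bundle}
  We have
  \begin{equation*}
    \tX\cong\{(q,\vv)\in\PP^5\times\PP^2 : M_q\vv=0\},
  \end{equation*}
  with $h$ the first projection. The second projection $\pi$ is a
  Zariski locally trivial $\PP^2$-bundle. The classes $L=h^*\OO(1)$
  and $F=\pi^*\OO(1)$ form a basis of $\Pic\tX=\Pic\tX_\Qbar$, we have
  $-K_\tX=3L$, and the effective cone is spanned by $F$ and the
  exceptional divisor $E$, whose class is $2L-2F$.
\end{prop}

\begin{proof}
  Let $Z$ be the right-hand side. Its three equations are linear in
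  $q$ and have rank $3$ for every $\vv$, by
  Lemma~\ref{lem:kernel}. Hence $Z$ is the projectivization of a
  vector bundle of rank $3$ on $\PP^2$, which gives its Picard
  group. It is also a complete intersection of three divisors of
  bidegree $(1,1)$, so $-K_Z=(6L+3F)-3(L+F)=3L$.

  Up to constant factors, the entries of $\adj M_q$ are the partial
  derivatives of $P$. They generate the ideal of the singular locus,
  the Veronese surface of forms of rank $1$. So $\tX$ is the closure
  of the graph of $q\mapsto\adj M_q$ on the forms of rank $2$. By
  \eqref{eq:adjugate}, this map is $q\mapsto\ker M_q$ followed by the
  Veronese embedding of $\PP^2$. Since $Z$ is integral, the closure is
  isomorphic to $Z$.

  Again by \eqref{eq:adjugate}, $E$ is locally defined by $D(\uu)=0$,
  and the section $\Delta_{12}$ of $2L$ has divisor $E+2\{v_0=0\}$.
  Neither $E$ nor $F$ is big, because $E$ is exceptional and $F$ is
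  pulled back from a surface. Hence these two effective classes span
  the two boundary rays of the effective cone.
\end{proof}

\section{Parameterization of rational points}\label{sec:points}

We write $|\cdot|$ for the Euclidean norm on $\RR^3$, and $\Prim$ for
a set of representatives of the primitive vectors in $\ZZ^3$ modulo
sign. All implied constants are absolute.

For a primitive vector $\vv$, let
$\Lambda_\vv=\{\vm\in\ZZ^3 : \vm\cdot\vv=0\}$. Fix a reduced basis
$\va=\va_\vv$, $\vb=\vb_\vv$ of this plane lattice, so that
$|\va|\le|\vb|$ and $2|\va\cdot\vb|\le|\va|^2$. Any $\vc\in\ZZ^3$ with
$\vc\cdot\vv=1$ completes it to a basis of $\ZZ^3$. Therefore
$\va\times\vb=\pm\vv$, and we choose the sign of $\vb$ such that
$\va\times\vb=\vv$.

\begin{lemma}\label{lem:param}
  \begin{enumerate}[(i)]
  \item The points of $X_0$ correspond bijectively to the unordered
    pairs of (not necessarily distinct) elements $\vl,\vm\in\Prim$,
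    and have height $\|\vl\vm\|^3$.
  \item The points of $X_\pm$ correspond bijectively to the pairs of a
    vector $\vv\in\Prim$ and a vector $\uu\in\Prim$ such that
    $\pm D(\uu)>0$ and $q=q_{\va_\vv,\vb_\vv}(\uu)$ is irreducible over
    $\QQ$, and have height $\|q\|^3$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every $q\in X(\QQ)$ satisfies $M_q\vv=0$ for some $\vv\in\Prim$, and
  hence is of the form $q_{\va,\vb}(\uu)$. By Lemma~\ref{lem:kernel},
  it lies in $X_0$ exactly when $D(\uu)$ is a square, that is, when
  $q$ is reducible over $\QQ$. Gauss's lemma now gives (i).

  Otherwise $q\in X_\pm$ according to the sign of $D(\uu)$. In this
  case $M_q$ has rank $2$ by \eqref{eq:adjugate}, so $\vv$ is
  unique. The six products of $\va,\vb,\vc$ are a basis of the
  integral quadratic forms, so $q_{\va,\vb}(\uu)$ is integral and
  primitive if and only if $\uu$ is. This gives (ii).
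\end{proof}

The angle between $\va$ and $\vb$ lies in $[\pi/3,2\pi/3]$, so
\begin{equation}\label{eq:det}
  \tfrac12|\va||\vb|\le|\vv|\le|\va||\vb|.
\end{equation}
The pairs of unit vectors enclosing such an angle form a compact set
of linearly independent pairs. By homogeneity, it follows that
\begin{align}
  |i\va+j\vb|&\asymp\max\{|i||\va|,\,|j||\vb|\},\label{eq:linear}\\
  \|q_{\va,\vb}(\uu)\|&\asymp
  \max\{|u_0||\va|^2,\,|u_1||\va||\vb|,\,|u_2||\vb|^2\}\label{eq:quadratic}
\end{align}
for all real $i,j,u_0,u_1,u_2$. Compactness also shows that
\begin{equation}\label{eq:product}
  \|\vl\vm\|\asymp|\vl||\vm| \qquad (\vl,\vm\in\RR^3).
\end{equation}
From \eqref{eq:det} and \eqref{eq:linear}, we obtain
\begin{equation}\label{eq:plane}
  \#\{\vm\in\Lambda_\vv : |\vm|\le Y\}\ll \frac{Y^2}{|\vv|}
  \qquad\text{for } Y\ge\tfrac12|\vb_\vv|.
\end{equation}

\begin{lemma}\label{lem:bases}
  For $A_1,A_2\ge1$, there are $O(A_1^4A_2^2)$ vectors $\vv\in\Prim$
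  with $|\va_\vv|\le A_1$ and $|\vb_\vv|\le A_2$.
\end{lemma}

\begin{proof}
  There are $O(A_1^3)$ possibilities for the primitive vector
  $\va=\va_\vv$. Given $\va$, we have $\vv\in\Lambda_\va$ and
  $|\vv|\le|\va|A_2$. By \eqref{eq:det}, the reduced basis vectors of
  $\Lambda_\va$ have length at most $2|\va|$. So \eqref{eq:plane}
  applies to $\Lambda_\va$ and leaves $O(|\va|A_2^2)$ possibilities
  for $\vv$.
\end{proof}

\section{The asymptotic formula}\label{sec:asymptotic}

For nonzero $\vl,\vv\in\RR^3$, define the positive real numbers
\begin{align*}
  f_0(\vl)&=\vol\{\vm\in\RR^3 : \|\vl\vm\|\le1\},\\
  f_\pm(\vv)&=\vol\{\uu\in\RR^3 : \|q_{\va,\vb}(\uu)\|\le1,\ \pm D(\uu)>0\},
\end{align*}
where $\va,\vb$ are any real vectors with $\va\times\vb=\vv$. Changing
the pair $\va,\vb$ by $g\in\GL_2(\RR)$ multiplies $\va\times\vb$ by
$\det g$, and changes $\va^2,\va\vb,\vb^2$ by a matrix of determinant
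$(\det g)^3$. The sign of $D(\uu)$ depends only on the form
$q_{\va,\vb}(\uu)$, by \eqref{eq:adjugate}. Hence $f_\pm$ is well
defined, and each $f\in\{f_0,f_+,f_-\}$ satisfies
\begin{equation}\label{eq:homogeneous}
  f(\lambda\vv)=|\lambda|^{-3}f(\vv) \qquad (\lambda\in\RR^\times).
\end{equation}
We put
\begin{equation*}
  I(f)=\frac12\int_{S^2}f=\int_{\RR^2}f(1,v_1,v_2)\dd v_1\dd v_2,
\end{equation*}
where the two integrals agree by central projection. The following is
Theorem~\ref{thm:main} with explicit constants.

\begin{prop}\label{prop:asymptotic}
  We have $N(X_\epsilon,H,B)=c_\epsilon B\log B+O(B)$ for $B\ge2$,
  where
  \begin{equation*}
    c_0=\frac{I(f_0)}{12\zeta(3)^2},\qquad
    c_\pm=\frac{I(f_\pm)}{6\zeta(3)^2}.
  \end{equation*}
\end{prop}

We need two routine lemmas. The first is a weak form of Davenport's
lemma \cite{Dav}, combined with M\"obius inversion.

\begin{lemma}\label{lem:box}
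  Let $Y_0\ge Y_1\ge Y_2\ge1$. Let $S\subset\prod_i[-Y_i,Y_i]$ be a
  Borel set that meets every line parallel to a coordinate axis in at
  most two intervals. Then the number of primitive vectors in $S$ is
  \begin{equation*}
    \frac{\vol S}{\zeta(3)}+O(Y_0Y_1\log 2Y_0).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $1\le d\le Y_0$. Write $\#(\ZZ^3\cap d^{-1}S)$ as a triple sum,
  and replace the sums by integrals one at a time. For fixed values of
  the other two variables, each replacement costs at most $2$. So
  $d^{-1}S$ contains $d^{-3}\vol S$ nonzero integral points, up to an
  error $\ll(Y_0/d+1)(Y_1/d+1)\ll Y_0Y_1/d$. For $d>Y_0$, it contains
  none. Multiply by $\mu(d)$, sum over $d\le Y_0$, and note that
  $\sum_{d>Y_0}d^{-3}\vol S\ll Y_0$.
\end{proof}

\begin{lemma}\label{lem:sum}
  For $f\in\{f_0,f_+,f_-\}$, we have $f(\vv)\ll|\vv|^{-3}$ and
  \begin{equation*}
    \sum_{\vv\in\Prim,\ |\vv|\le Y}f(\vv)=\frac{I(f)}{\zeta(3)}\log Y+O(1)
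    \qquad (Y\ge1).
  \end{equation*}
\end{lemma}

\begin{proof}
  Two unit vectors at distance $\delta$ are related by a rotation
  $\rho=1+O(\delta)$, and $\|q\circ\rho\|\le(1+O(\delta))\|q\|$ for
  all $q$. Applying $\rho$ to $\va,\vb$, or to $\vl,\vm$, in the
  definition of $f$ shows that $f(\rho\vv)\le(1+O(\delta))^3f(\vv)$.
  By symmetry, $f$ is therefore bounded and Lipschitz continuous on
  $S^2$.

  Together with \eqref{eq:homogeneous}, this shows that for
  $\vv\in\ZZ^3\setminus\{0\}$ the integral of $f$ over the unit cube
  centered at $\vv$ is $f(\vv)+O(|\vv|^{-4})$. The union of the cubes
  with $0<|\vv|\le Y$ differs from the shell $1\le|\ww|\le Y$ only at
  points with $|\ww|\ge1/2$ within distance $1$ of its boundary, and
  the integral of $f$ over those points is $O(1)$. Hence
  \begin{equation*}
    \sum_{\vv\in\ZZ^3,\ 0<|\vv|\le Y}f(\vv)=2I(f)\log Y+O(1).
  \end{equation*}
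  By M\"obius inversion, the sum over $\Prim$ is
  $\sum_{d\le Y}\mu(d)d^{-3}(I(f)\log(Y/d)+O(1))$, and the claim
  follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asymptotic}]
  Let $R=CB^{1/6}$. By \eqref{eq:quadratic} and \eqref{eq:product}, we
  can choose the absolute constant $C\ge1$ such that
  \begin{align}
    \|\vl\vm\|^3\le B&\implies|\vl||\vm|\le R^2,\label{eq:R1}\\
    \|q_{\va,\vb}(\uu)\|^3\le B&\implies
    |u_0|\le\frac{R^2}{|\va|^2},\quad|u_1|\le\frac{R^2}{|\va||\vb|},\quad
    |u_2|\le\frac{R^2}{|\vb|^2}.\label{eq:R2}
  \end{align}
  Here and below, $\va=\va_\vv$ and $\vb=\vb_\vv$.

  \emph{The set $X_0$.} We use Lemma~\ref{lem:param}(i). By
  \eqref{eq:R1}, a point of height at most $B$ has a factor of length
  at most $R$. If we count ordered pairs $(\vl,\vm)$ with
  $|\vl|\le R$, we thus count every point once, apart from
  $O(R^6)=O(B)$ points that are counted twice. For fixed $\vl$, the
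  vectors $\vm$ range over a symmetric convex set of volume
  $Bf_0(\vl)$, to which Lemma~\ref{lem:box} applies with all
  $Y_i=R^2/|\vl|$. By Lemma~\ref{lem:sum},
  \begin{align*}
    N(X_0,H,B)&=\sum_{\vl\in\Prim,\ |\vl|\le R}
    \left(\frac{Bf_0(\vl)}{2\zeta(3)}
    +O\left(\frac{R^4\log 2R}{|\vl|^2}\right)\right)+O(B)\\
    &=\frac{I(f_0)}{2\zeta(3)^2}B\log R+O(B+R^5\log 2R)
    =c_0B\log B+O(B).
  \end{align*}

  \emph{The sets $X_\pm$: one fiber.} Let $N_\pm(\vv)$ be the number
  of points of $X_\pm$ of height at most $B$ that belong to $\vv$ in
  Lemma~\ref{lem:param}(ii). An irreducible form has $u_2\ne0$, so
  \eqref{eq:R2} shows that $N_\pm(\vv)=0$ unless $|\vb|\le R$. For
  $|\vb|\le R$, we claim that
  \begin{equation}\label{eq:fiber}
    N_\pm(\vv)=\frac{Bf_\pm(\vv)}{2\zeta(3)}
    +O\left(\frac{R^4}{|\va|^3|\vb|}\log\frac{2R}{|\va|}\right).
  \end{equation}
  The condition $\|q_{\va,\vb}(\uu)\|^3\le B$ is convex and the
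  condition $\pm D(\uu)>0$ is quadratic. Hence Lemma~\ref{lem:box}
  applies, with the bounds in \eqref{eq:R2} as $Y_0,Y_1,Y_2$. It gives
  \eqref{eq:fiber} for the count in which irreducibility is ignored.

  It remains to bound the reducible forms in this count. By Gauss's
  lemma and Lemma~\ref{lem:kernel}, they are products $\vl\vm$ with
  $\vl,\vm\in\Lambda_\vv$, and by \eqref{eq:R1} we may assume
  $0<|\vl|\le R$ and $|\vm|\le R^2/|\vl|$. As
  $R^2/|\vl|\ge R\ge|\vb|$, we can count the $\vm$ by
  \eqref{eq:plane}. Writing $\vl=i\va+j\vb$, we have
  $|\vl|^2\gg(i^2+j^2)|\va|^2$ by \eqref{eq:linear}. So the number of
  reducible forms is
  \begin{equation*}
    \ll\frac{R^4}{|\vv|}\sum_{\substack{\vl\in\Lambda_\vv\\0<|\vl|\le R}}
    \frac1{|\vl|^2}
    \ll\frac{R^4}{|\va|^3|\vb|}\sum_{0<i^2+j^2\ll R^2/|\va|^2}\frac1{i^2+j^2}
    \ll\frac{R^4}{|\va|^3|\vb|}\log\frac{2R}{|\va|},
  \end{equation*}
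  which proves \eqref{eq:fiber}.

  \emph{The sets $X_\pm$: summing over the fibers.} We sort the
  vectors $\vv$ by the powers of two $A_1,A_2\ge 1$ with
  $A_1\le|\va|<2A_1$ and $A_2\le|\vb|<2A_2$. Each class has
  $O(A_1^4A_2^2)$ elements by Lemma~\ref{lem:bases}. The error terms
  in \eqref{eq:fiber} therefore add up to
  \begin{equation*}
    \ll R^4\sum_{A_1,A_2\le R}A_1A_2\log\frac{2R}{A_1}\ll R^6\ll B.
  \end{equation*}
  In the main term, we replace the condition $|\vb|\le R$ by the
  weaker condition $|\vv|\le R^2$. By \eqref{eq:det}, the vectors
  added in this way satisfy $|\va|\le2R$ and $|\vb|>R$. The sum of
  $f_\pm(\vv)\ll|\vv|^{-3}$ over them is
  \begin{equation*}
    \ll\sum_{A_1\le2R}\ \sum_{A_2\ge R/2}\frac{A_1^4A_2^2}{(A_1A_2)^3}
    =\sum_{A_1\le2R}A_1\sum_{A_2\ge R/2}\frac1{A_2}\ll1.
  \end{equation*}
  Now Lemma~\ref{lem:sum} and $\log R^2=\frac13\log B+O(1)$ give
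  \begin{equation*}
    N(X_\pm,H,B)=\frac{B}{2\zeta(3)}\sum_{\vv\in\Prim,\ |\vv|\le R^2}f_\pm(\vv)
    +O(B)=c_\pm B\log B+O(B).\qedhere
  \end{equation*}
\end{proof}

\section{The expected asymptotic formula}\label{sec:expectation}

We now prove Theorem~\ref{thm:peyre}. By
Proposition~\ref{prop:bundle}, $\tX$ is smooth, projective and
rational over $\QQ$. Hence $H^1(\tX,\OO_\tX)=H^2(\tX,\OO_\tX)=0$, weak
approximation holds, and $\tX(\QQ)$ is not thin. The geometric Picard
group is free of rank $2$ with trivial Galois action, and
$-K_\tX=\frac32E+3F$ is nef and lies in the interior of the effective
cone. So $\tX$ is almost Fano in the sense of
\cite[D\'efinition~3.1]{Pey03}.

For a place $w$ of $\QQ$, let $\|\cdot\|_w$ denote the maximum of the
$w$-adic absolute values of the coefficients of a form. We give
$\omega_\tX^{-1}\cong h^*\OO(3)$ the adelic metric for which a cubic
form $s$ in $x_0,\dots,x_{12}$ has norm $|s(q)|_w/\|q\|_w^3$ at
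$(q,\vv)$. The associated height is $\prod_w\|q\|_w^3=\tH(q,\vv)$.

Next, consider the multiplication map $\PP^2\times\PP^2\to X$,
$(\vl,\vm)\mapsto\vl\vm$. It is surjective of degree $2$, and by
Lemma~\ref{lem:param}(i) the image of its rational points is $X_0$. As
$h$ is birational, $\tX_0$ is thin. The induced morphism
$\Sym^2(\PP^2)\to X$ is bijective on geometric points. It is an
isomorphism by Zariski's main theorem, since the hypersurface $X$ is
regular in codimension $1$ and hence normal. Blowing up the diagonal
identifies $\tX$ with $\Hilb^2(\PP^2)$, and $\tX_0$ with the set of
rational points that are nonreduced subschemes or pairs of rational
points of $\PP^2$. This is the exceptional set that the conjecture
prescribes for $\Hilb^2(\PP^2)$; see \cite[Example~8.6]{LT} and
\cite[Example~5.14]{LST}.

The forms in $X_+\cup X_-$ have rank $2$, so $h$ maps
$\tX(\QQ)\setminus\tX_0$ bijectively onto $X_+\cup X_-$. The
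asymptotic formula in Theorem~\ref{thm:peyre} thus follows from
Proposition~\ref{prop:asymptotic}, and $B\log B$ is the predicted
order of growth for Picard number $2$.

It remains to evaluate Peyre's constant $\alpha\beta\tau$
\cite[5.1]{Pey03}. The Galois action being trivial,
$\beta=\#H^1(\QQ,\Pic\tX_\Qbar)=1$. In the coordinates $(s,t)$ dual to
$L,F$, the dual of the effective cone is given by $0\le t\le s$, and
$-K_\tX$ is the linear form $3s$. Hence
\begin{equation}\label{eq:alpha}
  \alpha=\int_{0\le t\le s}e^{-3s}\dd s\dd t=\frac19.
\end{equation}
Weak approximation holds, and the $L$-function of $\Pic\tX_\Qbar$ is
$\zeta(s)^2$. So the Tamagawa number is
\begin{equation}\label{eq:tau}
  \tau=\omega_\infty\prod_p\left(1-\frac1p\right)^2\omega_p,
\end{equation}
where $\omega_w$ is the volume of $\tX(\QQ_w)$ for the measure
attached to our metric. By the product formula, $\tau$ does not depend
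on the choice of the isomorphism $\omega_\tX^{-1}\cong h^*\OO(3)$.

\begin{lemma}\label{lem:densities}
  For a suitable choice of this isomorphism, we have
  \begin{equation*}
    \omega_\infty=\frac32\bigl(I(f_+)+I(f_-)\bigr),\qquad
    \omega_p=\left(1+\frac1p+\frac1{p^2}\right)^2
    \quad\text{for all primes $p$}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $\va=(-v_1,1,0)$ and $\vb=(-v_2,0,1)$, so that
  $\vv=\va\times\vb=(1,v_1,v_2)$. The coefficient $x_1$ of
  $q_{\va,\vb}(\uu)$ is $u_0$. Hence
  \begin{equation*}
    (u_1,u_2,v_1,v_2)\mapsto(q_{\va,\vb}(1,u_1,u_2),\vv)
  \end{equation*}
  identifies $\AAA^4$ with the open subset $x_1v_0\ne0$ of $\tX$. On
  this subset, both $x_1^3$ and
  $\partial_{u_1}\wedge\partial_{u_2}\wedge\partial_{v_1}\wedge\partial_{v_2}$
  trivialize $\omega_\tX^{-1}$. Units on $\AAA^4$ are constant, so we
  may scale the isomorphism to make these two sections equal. The
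  complement has measure zero, and therefore
  \begin{equation}\label{eq:omega}
    \omega_w=\int_{\QQ_w^2}\left(\int_{\QQ_w^2}
    \frac{\dd u_1\dd u_2}{\|q_{\va,\vb}(1,u_1,u_2)\|_w^3}\right)
    \dd v_1\dd v_2.
  \end{equation}

  For any norm $\nu$ on $\QQ_w^3$ with values in $|\QQ_w|_w$, the
  substitution $\uu=\lambda(1,u_1,u_2)$ gives
  \begin{equation}\label{eq:cone}
    \int_{\QQ_w^2}\frac{\dd u_1\dd u_2}{\nu(1,u_1,u_2)^3}
    =\kappa_w\vol\{\uu\in\QQ_w^3 : \nu(\uu)\le1\},
  \end{equation}
  where $\kappa_w^{-1}=\int_{|\lambda|_w\le1}|\lambda|_w^2\dd\lambda$.
  Thus $\kappa_\infty=3/2$ and $\kappa_p=1+p^{-1}+p^{-2}$, and the
  inner integral in \eqref{eq:omega} is $\kappa_wV_w$ with
  \begin{equation*}
    V_w=\vol\{\uu\in\QQ_w^3 : \|q_{\va,\vb}(\uu)\|_w\le1\}.
  \end{equation*}

  By definition, $V_\infty=f_+(\vv)+f_-(\vv)$, which gives
  $\omega_\infty$. For a prime $p$, the argument for
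  \eqref{eq:homogeneous} shows that $V_p\|\va\times\vb\|_p^3$ does not
  change when $\va,\vb$ is replaced by another basis of the same
  plane. If we take one that extends to a basis of $\ZZ_p^3$, both
  factors equal $1$. Hence $V_p=\|(1,v_1,v_2)\|_p^{-3}$, and
  \eqref{eq:cone}, applied to the outer integral, gives
  $\omega_p=\kappa_p^2$.
\end{proof}

Since $(1-p^{-1})^2\omega_p=(1-p^{-3})^2$, we conclude from
\eqref{eq:alpha}, \eqref{eq:tau} and Lemma~\ref{lem:densities} that
\begin{equation*}
  \alpha\beta\tau=\frac19\cdot\frac32\cdot\frac{I(f_+)+I(f_-)}{\zeta(3)^2}
  =c_++c_-,
\end{equation*}
and Theorem~\ref{thm:peyre} is proved.

\begin{thebibliography}{ACDHK26}

\bibitem[ACDHK26]{ACDHK}
T.~C. Anderson, S.~Chow, R.~Dietmann, D.~Hokken, and P.~Koymans.
Counting $D_4$ quartic polynomials.
arXiv:2612.11480, 2026.

\bibitem[BBS14]{BBS}
V.~Blomer, J.~Br\"udern, and P.~Salberger.
On a certain senary cubic form.
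\emph{Proc. Lond. Math. Soc. (3)}, 108:911--964, 2014.

\bibitem[BDLPR25]{BDLPR}
F.~Balestrieri, K.~Destagnol, J.~Lyczak, J.~Park, and N.~Rome.
Counting quadratic points on Fano varieties.
arXiv:2505.17940, 2025.

\bibitem[BMW26]{BMW}
T.~Browning, R.~Munshi, and V.~Y. Wang.
Beyond the square-root barrier: cubic forms of Perazzo type.
arXiv:2604.19045, 2026.

\bibitem[BT98]{BT}
V.~V. Batyrev and Yu. Tschinkel.
Manin's conjecture for toric varieties.
\emph{J. Algebraic Geom.}, 7:15--53, 1998.

\bibitem[Dav51]{Dav}
H.~Davenport.
On a principle of Lipschitz.
\emph{J. London Math. Soc.}, 26:179--183, 1951.

\bibitem[Der25]{Der}
U.~Derenthal.
Manin's conjecture for the chordal cubic fourfold.
arXiv:2504.16051, 2025.

\bibitem[EK95]{EK}
A.~Eskin and Y.~R. Katznelson.
Singular symmetric matrices.
\emph{Duke Math. J.}, 79:515--547, 1995.

\bibitem[FMT89]{FMT}
J.~Franke, Yu.~I. Manin, and Yu. Tschinkel.
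Rational points of bounded height on Fano varieties.
\emph{Invent. Math.}, 95:421--435, 1989.

\bibitem[KT22]{KT}
J.~L. Kass and F.~Thorne.
What is the height of two points in the plane?
arXiv:2209.13030, 2022.

\bibitem[LR19]{LR}
C.~Le~Rudulier.
Points alg\'ebriques de hauteur born\'ee sur une surface.
\emph{Bull. Soc. Math. France}, 147:705--748, 2019.

\bibitem[LST22]{LST}
B.~Lehmann, A.~K. Sengupta, and S.~Tanimoto.
Geometric consistency of Manin's conjecture.
\emph{Compos. Math.}, 158:1375--1427, 2022.

\bibitem[LT17]{LT}
B.~Lehmann and S.~Tanimoto.
On the geometry of thin exceptional sets in Manin's conjecture.
\emph{Duke Math. J.}, 166:2815--2869, 2017.

\bibitem[Pey95]{Pey95}
E.~Peyre.
Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano.
\emph{Duke Math. J.}, 79:101--218, 1995.

\bibitem[Pey03]{Pey03}
E.~Peyre.
Points de hauteur born\'ee, topologie ad\'elique et mesures de Tamagawa.
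\emph{J. Th\'eor. Nombres Bordeaux}, 15:319--349, 2003.

\bibitem[Sch95]{Sch}
W.~M. Schmidt.
Northcott's theorem on heights II. The quadratic case.
\emph{Acta Arith.}, 70:343--375, 1995.

\end{thebibliography}

\end{document}
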